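\documentclass[11pt,reqno]{amsart}

\usepackage{amssymb}
\usepackage{esint}
\usepackage[left=2.3cm,top=3cm,right=2.3cm]{geometry}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\HH}{\mathcal{H}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\QQ}{\mathcal{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}

\DeclareMathOperator{\dimloc}{dim_{loc}}
\DeclareMathOperator{\udimloc}{\overline{dim}_{loc}}
\DeclareMathOperator{\ldimloc}{\underline{dim}_{loc}}
\DeclareMathOperator{\dimh}{dim_H}
\DeclareMathOperator{\spt}{spt}

\begin{document}

\title[Isotropic doubling measures]{Local dimensions of isotropic doubling measures}
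\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Kovalev, Maldonado, and Wu asked whether every isotropic doubling measure on $\R^d$, $d\ge2$, is absolutely continuous with respect to the Hausdorff measure $\HH^t$ for all $t<d$. We show that this fails for each $t>d-1$. In fact, a continuous function is the almost everywhere local dimension of such a measure exactly when its infimum is larger than $d-1$ and its supremum is at most $d$. We also estimate, from both sides, the least dimension allowed by a given isotropic doubling constant. The examples are Moran measures in which the weights determine the dimension and their arrangement produces the isotropy.
\end{abstract}

\maketitle

\section{Introduction}

A measure $\mu$ on $\R^d$ is \emph{isotropic doubling} with constant $A\ge1$ if
\begin{equation}\label{eq:iso}
  \mu(T)\le A\mu(T')
\end{equation}
for all congruent rectangular boxes $T$ and $T'$ that have a point in common. The boxes may have any orientation and any eccentricity. On the line this is the ordinary doubling condition, which allows measures of arbitrarily small dimension. For $d\ge2$ it is much more restrictive, because a thin tube is compared with every congruent tube crossing it. The question is how singular such a measure can be, and in particular whether it must satisfy
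\begin{equation}\label{eq:question}
  \mu\ll\HH^t\quad\text{for all }t<d.
\end{equation}

The notion and the question are due to Kovalev, Maldonado, and Wu \cite{KMW}, who met \eqref{eq:iso} as a property of the differentials of $\delta$-monotone mappings. They constructed an isotropic doubling measure that is singular with respect to Lebesgue measure, but left \eqref{eq:question} open. Chen and Wen \cite{CW} returned to the question and proved that sets of Hausdorff dimension at most $d-1$ are null for all isotropic doubling measures. We know of no earlier example of dimension less than $d$.

We answer the question in the negative, and show that the bound of Chen and Wen is the only restriction. Every $s\in(d-1,d]$ is the dimension of an isotropic doubling measure. More generally, Theorem \ref{thm:main} determines all continuous functions that occur as the local dimension almost everywhere. The answer is the same for the larger class of measures that are doubling on all convex bodies, which appears in the regularity theory of the Monge--Amp\`ere equation \cite{Caf,Jer}. No large constant is needed: \eqref{eq:question} fails for every $A>1$. By Theorem \ref{thm:constant}, the least possible dimension differs from $d$ by an amount comparable to $(A-1)^2$ as $A\downarrow1$, and it approaches $d-1$ at a polynomial rate as $A\to\infty$.

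To calculate dimensions, we use the local multifractal analysis of K\"aenm\"aki, Rajala, and Suomala \cite{KRS13}. They let the weights of a Moran measure vary with the point and read off the local dimension from a local $L^q$-spectrum. The resulting formulas do not depend on where the pieces are placed inside their parents; see \cite[Theorem 4.2 and Remark 4.3]{KRS13}. We use the weights to prescribe the dimension, and spend the freedom of placement on giving every line segment its fair share of mass. The placement has to vary from piece to piece, as Remark \ref{rem:selfsimilar} shows.

Two further ingredients have predecessors. Fixing the weights near the boundary of each piece is a standard way to keep a measure doubling; compare \cite{Wu,KRS12}. Controlling the mass of a random measure on all lines by a concentration inequality and a finite net is the method of Peres and Rams \cite{PR} and of Shmerkin and Suomala \cite{SS15,SS18}, where the threshold $d-1$ also appears. Independent random choices do not suffice for us, since \eqref{eq:iso} must hold with one constant at all locations and scales, and such choices produce every finite pattern somewhere. We randomise instead over a hierarchy of blocks, in such a way that each stage preserves the estimates of the earlier ones.

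Section \ref{sec:not} fixes the notation and gives the lower bound for the dimension. In Section \ref{sec:seg}, we prove the estimate for averages along segments on which the constructions rest. The main results are in Section \ref{sec:results}. There we define the Moran measures and make them isotropic doubling, then calculate their local $L^q$-spectra and dimensions, and finally study the dependence on $A$.

\section{Notation and preliminaries}\label{sec:not}

Throughout, $d\ge2$, and a \emph{measure} is a nonzero Borel measure on $\R^d$ that is finite on bounded sets. Balls $B(x,r)$ and boxes are closed, and boxes have nonempty interior. If $T$ is a box, then $\lambda T$ is its dilation by $\lambda$ about its centre. We call $\mu$ \emph{doubling on boxes} if there is $C_0\ge1$ such that
\begin{equation}\label{eq:box}
  \mu(2T)\le C_0\mu(T)
\end{equation}
for all boxes $T$. By John's ellipsoid lemma, this is equivalent to the same condition for all convex bodies, dilated about their centres of mass. Such a measure has full support. Since $2T$ is the union of $2^d$ translates of $T$, all of which meet $T$, condition \eqref{eq:iso} implies \eqref{eq:box} with $C_0=2^dA$.

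A \emph{segment} $L$ is a bounded interval of a line, with or without its endpoints, whose length $|L|$ is positive. Integrals over $L$ are taken with respect to length, and $\fint_L=|L|^{-1}\int_L$. Given an integer $M\ge2$, we write $\QQ_k$ for the partition of $\R^d$ into the cubes $M^{-k}(y+[0,1)^d)$, $y\in\Z^d$, and $Q_k(x)$ for its element containing $x$. The cubes of $\QQ_{k+1}$ contained in $Q\in\QQ_k$ are the \emph{children} of $Q$.

The lower and upper limits of $\log\mu(B(x,r))/\log r$ as $r\downarrow0$ are denoted by $\ldimloc(\mu,x)$ and $\udimloc(\mu,x)$, and their common value, if there is one, by $\dimloc(\mu,x)$. We use three standard facts; see \cite[Chapters 2 and 10]{Fal}. First, $\udimloc(\mu,x)\le d$ for $\mu$-almost all $x$. Second, if $\ldimloc(\mu,x)\ge s$ almost everywhere, then sets of Hausdorff dimension less than $s$ are $\mu$-null. Third, if $\dimloc(\mu,x)=s$ almost everywhere, then $\mu$ is carried by a Borel set of Hausdorff dimension $s$.

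For $q\in\R$ and a bounded set $E$, let $S_q(\mu,E,\delta)$ be the supremum of $\sum_B\mu(B)^q$ over all disjoint families of balls of radius $\delta$ centred in $E\cap\spt(\mu)$. The \emph{local $L^q$-spectrum} of $\mu$ at $x\in\spt(\mu)$ is
\[
  \tau_q(\mu,x)=\lim_{r\downarrow0}\,\liminf_{\delta\downarrow0}\frac{\log S_q(\mu,B(x,r),\delta)}{\log\delta}.
\]
The following result is \cite[Theorem 3.1]{KRS16}; see also \cite[Theorem 2.2]{KRS13}.

\begin{theorem}\label{thm:KRS}
If $\mu$ is a measure on $\R^d$, then for $\mu$-almost all $x$,
\[
  \lim_{q\downarrow1}\frac{\tau_q(\mu,x)}{q-1}\le\ldimloc(\mu,x)\le\udimloc(\mu,x)\le\lim_{q\uparrow1}\frac{\tau_q(\mu,x)}{q-1}.
\]
\end{theorem}

We also need Hoeffding's inequality \cite{Hoe}: if $X_i$ are finitely many independent random variables with mean zero, $|X_i|\le s_i$, and $\sum_i s_i^2\le V$, then
\begin{equation}\label{eq:hoeffding}
  \mathbb{P}\Bigl(\Bigl|\sum_iX_i\Bigr|>t\Bigr)\le2\exp\bigl(-t^2/(2V)\bigr)\quad\text{for all }t>0.
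\end{equation}

For isotropic doubling measures, a dimension bound of the following kind is due to Chen and Wen \cite{CW}. We give a proof under the weaker assumption \eqref{eq:box}, using a bush of tubes as in \cite{Bou}.

\begin{proposition}\label{prop:lower}
Suppose that $\mu$ satisfies \eqref{eq:box}, and define $\eta>0$ by $4^\eta=1+C_0^{-2}$. Then there is $C=C(d,C_0)$ such that
\[
  \mu(B(x,r))\le Cr^{d-1+\eta}\mu(B(x,1))
\]
for all $x\in\R^d$ and $0<r\le1$. In particular, $\ldimloc(\mu,x)\ge d-1+\eta$ for all $x$, and $\mu$ vanishes on hyperplanes.
\end{proposition}

\begin{proof}
We may assume that $x=0$ and $r\le1/(8\sqrt d)$. For a unit vector $e$, choose orthonormal coordinates with first axis $e$. Let $T_e(I)=I\times[-r,r]^{d-1}$ and $\varphi(t)=\mu(T_e([-t,t]))$. Since $T_e([-t,t])\subset4T_e([2t,4t])$, we have
\begin{equation}\label{eq:farend}
  \mu(T_e([2t,4t]))\ge C_0^{-2}\varphi(t).
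\end{equation}
The boxes $T_e([-t,t])$ and $T_e([2t,4t])$ are disjoint, so $\varphi(4t)\ge4^\eta\varphi(t)$. Iterating this from $t=r$ gives $\varphi(1/8)\ge(32r)^{-\eta}\mu(B(0,r))$. Hence, by \eqref{eq:farend},
\[
  \mu\bigl(T_e([\tfrac14,\tfrac12])\bigr)\ge C_0^{-2}(32r)^{-\eta}\mu(B(0,r)).
\]
The box on the left lies in $B(0,1)$, and the direction of each of its points is within $4\sqrt d\,r$ of $e$. We can therefore choose at least $c(d)r^{1-d}$ vectors $e$ for which these boxes are pairwise disjoint. Summing over them proves the claim.
\end{proof}

\begin{remark}\label{rem:selfsimilar}
Bernoulli measures on the $M$-adic cubes give no counterexample to \eqref{eq:question}. Indeed, let $\mu$ be isotropic doubling and $\Z^d$-periodic, and suppose that $\nu=\mu|_{[0,1)^d}$ is invariant under $x\mapsto Mx \bmod 1$. Fix $\omega\in\Z^d\setminus\{0\}$, and slice a cube containing $[0,1]^d$ into $N$ congruent slabs orthogonal to $\omega$. A suitably rotated copy of a slab meets all of them, so each slab has measure $O(1/N)$. Thus the image of $\nu$ under $x\mapsto x\cdot\omega$ is absolutely continuous, and $\widehat\nu(\omega)=\widehat\nu(M^k\omega)\to0$ as $k\to\infty$. It follows that $\mu$ is a multiple of Lebesgue measure.
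\end{remark}

\section{Averages along segments using partitions}\label{sec:seg}

This section treats one step of the construction, rescaled so that the current cubes have side one. We are given a density $v$ and a finite list of perturbations in each cube. The task is to choose one perturbation per cube so that the integral of $v$ along every long segment hardly changes.

Fix integers $M\ge3$, $K\ge4$, and $1\le m\le M^d$, and let $\Z_m=\Z/m\Z$. From now on, $X\lesssim Y$ means that $X\le M^CY$ for some $C$ depending only on $d$. As $M\ge3$, this notation absorbs all constants that depend only on $d$.

Let $v\colon\R^d\to(0,\infty)$ be constant on each cube of $\QQ_0$, and suppose that
\begin{equation}\label{eq:growth}
  v(x)\le M^4\ell^{1-3/K}v(y)\quad\text{whenever }\ell\ge1\text{ and }|x-y|\le\ell.
\end{equation}
In particular,
\begin{equation}\label{eq:sup}
  \sup_Lv\lesssim|L|^{-3/K}\int_Lv\quad\text{if }|L|\ge1.
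\end{equation}
For $Q\in\QQ_0$ and $z\in\Z_m$, let $h_{Q,z}\colon Q\to[-1,1]$ be constant on each child of $Q$, and suppose that
\begin{equation}\label{eq:meanzero}
  \sum_{z\in\Z_m}h_{Q,z}(x)=0\quad\text{for all }x\in Q.
\end{equation}
Given $\xi\colon\QQ_0\to\Z_m$, let $h_\xi$ be the function on $\R^d$ that equals $h_{Q,\xi(Q)}$ on each $Q\in\QQ_0$.

\begin{proposition}\label{prop:segments}
For every integer $n\ge1$ there is $\xi\colon\QQ_0\to\Z_m$ such that all segments $L$ satisfy
\begin{align}
  \Bigl|\int_Lvh_\xi\Bigr|&\lesssim K^{1/2}|L|^{-1/(2K^2)}\int_Lv&&\text{if }|L|\ge M^n,\label{eq:long}\\
  \Bigl|\int_Lvh_\xi\Bigr|&\lesssim\Bigl(n\,\sup_Lv\,\int_Lv\Bigr)^{1/2}&&\text{if }|L|\le M^n.\label{eq:short}
\end{align}
\end{proposition}

The proof uses two lemmas. For a positive integer $R$, an \emph{$R$-block} is a cube $R(y+[0,1)^d)$ with $y\in\Z^d$.

\subsection{A finite family of segments}
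Integrals of step functions do not depend continuously on the segment. We therefore classify segments by the cubes they visit.

\begin{lemma}\label{lem:net}
Let $P$ be an $R$-block with $R\ge M$. There is a family $\LL$ of at most $R^{11d}$ segments in $P$ with the following property. For each segment $L\subset P$ with $|L|\ge1$ there is $L'\in\LL$ such that $|L|\lesssim|L'|$, every point of $L'$ is within distance $2\sqrt d$ of $L$, and
\begin{equation}\label{eq:net}
  \Bigl|\fint_Lg-\fint_{L'}g\Bigr|\le4dMR^{-2}\sup_P|g|
\end{equation}
for all functions $g$ that are constant on the cubes of $\QQ_1$.
\end{lemma}

\begin{proof}
Orient each segment $L\subset P$, cut it into $N=R^3$ equal parts, and let $y_1,\ldots,y_N$ be their midpoints. Call $(Q_1(y_1),\ldots,Q_1(y_N))$ the \emph{track} of $L$. We have $y_i=y+iy'$ for some $y,y'\in\R^d$. If $\alpha$ and $\alpha'$ are corresponding coordinates of $y$ and $y'$, then the integers $\lfloor M(\alpha+i\alpha')\rfloor$ are determined by the signs of $M(\alpha+i\alpha')-b$, where $1\le i\le N$ and $b$ runs over $MR$ consecutive integers depending only on $P$ and the coordinate. These signs describe the position of $(\alpha,\alpha')$ relative to $H=MR^4$ lines in the plane. Such lines determine at most $2H^2+1$ vertices, edges, and faces. Hence there are at most $(3M^2R^8)^d\le R^{11d}$ tracks.

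For each track of a segment of length at least one, put one such segment in $\LL$. Given $L$, let $L'\in\LL$ have the same track. Corresponding midpoints of $L$ and $L'$ are at most $\sqrt d$ apart, and all parts have length at most $\sqrt d$. This gives the claim on distances, and also $(1-1/N)|L|\le|L'|+2\sqrt d\lesssim|L'|$.

Each coordinate is monotone along $L$, so $Q_1(x)$ changes at most $dMR$ times as $x$ traverses $L$. Thus all but at most $dMR$ of the open parts lie in the cube of their midpoint, and
\[
  \Bigl|\fint_Lg-\frac1N\sum_{i=1}^Ng(y_i)\Bigr|\le\frac{2dMR}N\sup_P|g|.
\]
The same holds for $L'$ with the same sum, and \eqref{eq:net} follows.
\end{proof}

\subsection{Random shifts on blocks}
In the next lemma it is essential that the estimate holds for all $z$ at once. This makes it stable under later modifications of $\xi$.

\begin{lemma}\label{lem:block}
Let $r$ and $R\ge M$ be positive integers with $r$ dividing $R$, and let $\xi\colon\QQ_0\to\Z_m$. There is $\zeta\colon\QQ_0\to\Z_m$, constant on each $r$-block, such that
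\begin{equation}\label{eq:block}
  \Bigl|\int_Lvh_{\xi+\zeta+z}\Bigr|\lesssim\Bigl(r\log R\,\sup_Lv\,\int_Lv\Bigr)^{1/2}
\end{equation}
for all $z\in\Z_m$ and all segments $L$ contained in an $R$-block.
\end{lemma}

\begin{proof}
We define $\zeta$ separately in each $R$-block $P$. Choose its values on the $r$-blocks $P'\subset P$ independently and uniformly from $\Z_m$. Let $\LL$ be as in Lemma \ref{lem:net}, and fix $L'\in\LL$ and $z\in\Z_m$. The random variables
\[
  X_{P'}=\int_{L'\cap P'}vh_{\xi+\zeta+z}
\]
are independent, and they have mean zero by \eqref{eq:meanzero}. Moreover, $|X_{P'}|\le s_{P'}:=\int_{L'\cap P'}v\le\sqrt d\,r\sup_{L'}v$, so that
\[
  \sum_{P'}s_{P'}^2\le V:=\sqrt d\,r\,\sup_{L'}v\,\int_{L'}v.
\]
By \eqref{eq:hoeffding}, the probability that $|\sum_{P'}X_{P'}|>(26dV\log R)^{1/2}$ is at most $2R^{-13d}$. There are at most $R^{12d}$ pairs $(L',z)$. We can thus fix $\zeta$ so that \eqref{eq:block} holds for all $L'\in\LL$ and all $z$.

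Let $L\subset P$ be any segment and write $h=h_{\xi+\zeta+z}$. If $|L|<1$, then \eqref{eq:block} follows from $|h|\le1$ and $\int_Lv\le\sup_Lv$. Otherwise, take $L'$ from Lemma \ref{lem:net}. By \eqref{eq:growth}, we have $\sup_{L'}v\lesssim\sup_Lv$ and $\sup_Pv\lesssim R\inf_Pv$. Applying \eqref{eq:net} to $v$ and to $vh$, we get $\fint_{L'}v\lesssim\fint_Lv$ and
\[
  \Bigl|\fint_Lvh\Bigr|\lesssim\Bigl(\frac{r\log R}{|L'|}\,\sup_{L'}v\,\fint_{L'}v\Bigr)^{1/2}+\frac{\inf_Pv}R
  \lesssim\Bigl(\frac{r\log R}{|L|}\,\sup_Lv\,\fint_Lv\Bigr)^{1/2}.
\]
In the last step we used $|L|\lesssim|L'|$ and $|L|\le\sqrt d\,R$. Multiplying by $|L|$ gives \eqref{eq:block}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:segments}]
Let $R_0=1$, $R_1=M^n$, and $R_{i+1}=R_i^K$ for $i\ge1$. Say that $\xi$ is \emph{$i$-good} if \eqref{eq:block} holds with $\zeta=0$, $r=R_{i-1}$, $R=R_i$, and the constant of Lemma \ref{lem:block}, for all $z$ and all segments contained in an $R_i$-block. An $i$-good function remains $i$-good if we add to it a function that is constant on each $R_i$-block.

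If $\xi$ is $1$-good, \ldots, $(i-1)$-good, then Lemma \ref{lem:block} makes it $i$-good by adding a function that is constant on $R_{i-1}$-blocks. This preserves the earlier properties. By induction, any finite number of the properties can be satisfied together. Each of them defines a closed subset of the compact space $\Z_m^{\QQ_0}$, so some $\xi$ is $i$-good for all $i\ge1$.

A segment of length at most $2R_i$ meets at most $2d+1$ of the $R_i$-blocks. Therefore
\begin{equation}\label{eq:glued}
  \Bigl|\int_Lvh_\xi\Bigr|\lesssim\Bigl(R_{i-1}\log R_i\,\sup_Lv\,\int_Lv\Bigr)^{1/2}\quad\text{if }|L|\le2R_i.
\end{equation}
The case $i=1$ gives \eqref{eq:short}. If $R_i\le|L|\le2R_i$, we insert \eqref{eq:sup} and the bounds $R_{i-1}\le R_i^{1/K}$ and $\log R_i\le KR_i^{1/K}$ into \eqref{eq:glued}, and obtain
\[
  \Bigl|\int_Lvh_\xi\Bigr|\lesssim K^{1/2}R_i^{-1/(2K)}\int_Lv.
\]
This extends to all $L$ with $|L|\ge R_i$, since such a segment can be cut into pieces of length between $R_i$ and $2R_i$. Finally, if $|L|\ge M^n$, choose $i\ge1$ with $R_i\le|L|<R_{i+1}$. Then $R_i>|L|^{1/K}$, and \eqref{eq:long} follows.
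\end{proof}

\section{Isotropic doubling and local dimension for Moran measures}\label{sec:results}

We now describe the measures. Their isotropy will come from Proposition \ref{prop:segments}, and their dimension will be calculated from the weights alone.

\subsection{Moran constructions and measures}

Fix an integer $M\ge3$ and numbers $0<\theta\le1\le\Theta<M$, and write
\[
  m=(M-2)^d,\qquad\Gamma=\Theta/\theta.
\]
A \emph{weight vector} is an element $u=(u_i)_{i\in\Z_m}$ of $[\theta,\Theta]^m$ with $\sum_iu_i=m$. A child of $Q$ is \emph{outer} if its closure meets the boundary of $Q$, and \emph{inner} otherwise. There are $m$ inner children, and we label them by $\Z_m$ in the same way for all cubes.

Suppose that each $Q\in\bigcup_{k\ge0}\QQ_k$ is given a weight vector $u(Q)$ and a \emph{shift} $\xi(Q)\in\Z_m$. On $Q\in\QQ_k$, define
\[
  W_{k+1}=\begin{cases}1&\text{on the outer children of }Q,\\ u_{i+\xi(Q)}(Q)&\text{on the inner child with label }i.\end{cases}
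\]
Let $w_0=1$ and $w_k=W_1\cdots W_k$. The function $w_k$ is constant on the cubes of $\QQ_k$, and $W_{k+1}$ has average one on each of them. Thus $\int_Qw_k=\int_Qw_j$ for $Q\in\QQ_j$ and $k\ge j$, and the measures $w_k\,dx$ converge weakly to a measure $\mu$. We call it the \emph{Moran measure} of the given weights and shifts.

\begin{lemma}\label{lem:basic}
The following hold for all choices of weights and shifts.
\begin{enumerate}
\item If $i\ge0$ is an integer and $|x-y|\le M^{i-k}$, then $w_k(x)\le\Gamma^{i+1}w_k(y)$.\label{basic1}
\item We have $\mu(Q_k(x))=M^{-dk}w_k(x)$. If $M^{-k-1}<r\le M^{-k}$, then $\mu(B(x,r))$ is comparable to $\mu(Q_k(x))$, with constants independent of $x$, $r$, and $k$.\label{basic2}
\item Suppose that $\Lambda^{-1}\le\int_Lw_k/\int_Lw_j\le\Lambda$ whenever $0\le j\le k$ and $M^{-j}\le|L|<M^{1-j}$. Then $\mu$ is isotropic doubling with constant $\Lambda^2\Gamma^C$, where $C=C(d)$.\label{basic3}
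\end{enumerate}
\end{lemma}

\begin{proof}
\eqref{basic1} Suppose first that the closures of $Q_k(x)$ and $Q_k(y)$ have a common point, as is the case if $|x-y|\le M^{-k}$. Let $1\le j\le k$. If $Q_j(x)=Q_j(y)$, then $W_j(x)=W_j(y)$. If $Q_{j-1}(x)\ne Q_{j-1}(y)$, then the common point lies on the boundary of both of these cubes, so $Q_j(x)$ and $Q_j(y)$ are outer children and $W_j(x)=W_j(y)=1$. At most one $j$ falls under neither case. Hence $w_k(x)\le\Gamma w_k(y)$. For general $i$, apply this in generation $\max\{k-i,0\}$, and bound the ratio of each of the remaining factors by $\Gamma$.

\eqref{basic2} A bounded part of a hyperplane has a neighbourhood covered by $O(M^{(d-1)j})$ cubes of $\QQ_j$. For $k\ge j$, the integral of $w_k$ over these cubes is $O((\Theta/M)^j)$. So $\mu$ vanishes on hyperplanes, and $\mu(T)=\lim_k\int_Tw_k$ for every box $T$. This gives the formula for $\mu(Q_k(x))$. The ball $B(x,r)$ is covered by the $3^d$ cubes of $\QQ_k$ that touch $Q_k(x)$, and it contains $Q_{k+i}(x)$ when $M^{i-1}\ge\sqrt d$. The comparability now follows from the proof of \eqref{basic1} and the bound $W_j\ge\theta$.

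\eqref{basic3} Let $T$ and $T'$ be intersecting congruent boxes with longest side $\ell$, and let $j\ge0$ be the least integer with $M^{-j}\le\ell$. The assumed estimate holds for all segments of length $\ell$. Indeed, either $\ell<M^{1-j}$, or $j=0$ and we can cut the segment into pieces with lengths in $[1,2)$. Applying Fubini's theorem along the longest side and letting $k\to\infty$, we get
\[
  \mu(T)\le\Lambda\int_Tw_j,\qquad\int_{T'}w_j\le\Lambda\mu(T').
\]
If $j=0$, the two integrals are equal. If $j\ge1$, then $T\cup T'$ has diameter at most $2\sqrt d\,M^{1-j}$, so by \eqref{basic1} their ratio is at most $\Gamma^C$.
\end{proof}

\begin{theorem}\label{thm:shifts}
Suppose that $\Gamma\le M^{1-3/K}$ for some integer $K\ge4$. For any weight vectors $u(Q)$, the shifts can be chosen so that the Moran measure is isotropic doubling with constant $\Gamma^C$, where $C\ge1$ depends only on $d$, $M$, and $K$.
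\end{theorem}

\begin{proof}
If $\Gamma=1$, then $\mu$ is Lebesgue measure, so let $\Gamma>1$. We choose the shifts one generation at a time. Suppose that $w_k$ has been defined, and let $v(x)=w_k(M^{-k}x)$. Given $\ell\ge1$, take an integer $i\ge0$ with $\ell\le M^i<M\ell$. If $|x-y|\le\ell$, then Lemma \ref{lem:basic}\eqref{basic1} gives
\[
  v(x)/v(y)\le\Gamma^{i+1}\le M^2\ell^{1-3/K},
\]
so \eqref{eq:growth} holds. For $Q\in\QQ_0$, let $h_{Q,z}(x)=(W_{k+1}(M^{-k}x)-1)/(\Gamma-1)$, where $W_{k+1}$ is formed with the shift $z$ on $M^{-k}Q$. We have $|h_{Q,z}|\le1$ because $\Theta-\theta\le\Gamma-1$, and \eqref{eq:meanzero} holds because the entries of a weight vector have average one. Choose the shifts on $\QQ_k$ by Proposition \ref{prop:segments} with $n=1$.

Let $M^{-j}\le|L|<M^{1-j}$ and $k\ge j$. Write $\rho_k=\int_Lw_{k+1}/\int_Lw_k$ and $t_k=M^{-(k-j)/(2K^2)}$. There is $C_1=C_1(d,M,K)$ such that
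\[
  |\rho_k-1|\le C_1(\Gamma-1)t_k.
\]
This is trivial for $k=j$, and follows from \eqref{eq:long} for $k>j$. We claim that
\begin{equation}\label{eq:logratio}
  |\log\rho_k|\le2C_1Mt_k\log\Gamma.
\end{equation}
If $C_1(\Gamma-1)t_k\le\frac12$, this follows from $|\log\rho_k|\le2|\rho_k-1|$ and $\Gamma-1\le M\log\Gamma$. Otherwise $2C_1Mt_k>1$, and we use $\Gamma^{-1}\le\rho_k\le\Gamma$. The sum $\sum_{k\ge j}t_k$ depends only on $M$ and $K$. Summing \eqref{eq:logratio} over $k$ and applying Lemma \ref{lem:basic}\eqref{basic3} finishes the proof.
\end{proof}

\subsection{Local $L^q$-spectrum and dimension}

The next theorem is the counterpart of \cite[Theorem 4.2]{KRS13} in our setting, and is proved in the same way, by freezing the weights near a point. We cannot quote that result directly, since our cubes touch each other. For a weight vector $u$, let
\[
  Z_q(u)=M^{-d}\Bigl(M^d-m+\sum_iu_i^q\Bigr),\qquad\Delta(u)=\frac1{M^d\log M}\sum_iu_i\log u_i.
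\]

\begin{theorem}\label{thm:spectrum}
Let $x\mapsto u(x)$ be a continuous map from $\R^d$ to the set of weight vectors, and let $u(Q)$ be its value at the centre of $Q$. For any choice of shifts, the Moran measure satisfies
\begin{equation}\label{eq:tau}
  \tau_q(\mu,x)=d(q-1)-\frac{\log Z_q(u(x))}{\log M}
\end{equation}
for all $x\in\R^d$ and $q\in\R$. Moreover, $\dimloc(\mu,x)=d-\Delta(u(x))$ for $\mu$-almost all $x$.
\end{theorem}

\begin{proof}
Let $E=B(x,r)$ and $M^{-k-1}<\delta\le M^{-k}$. A cube of $\QQ_k$ contains boundedly many centres of disjoint balls of radius $\delta$. Conversely, if we pick one point of $E$ from each cube of $\QQ_k$ meeting $E$, the balls of radius $\delta$ around these points split into boundedly many disjoint families. By Lemma \ref{lem:basic}\eqref{basic2}, it follows that $S_q(\mu,E,\delta)$ is comparable to
\[
  \Sigma_k=\sum_{Q\in\QQ_k,\ Q\cap E\ne\emptyset}\mu(Q)^q.
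\]
Whatever the shifts are, the sum of $\mu(Q')^q$ over the children $Q'$ of a cube $Q$ equals
\begin{equation}\label{eq:onestep}
  M^{-d(q-1)}Z_q(u(Q))\,\mu(Q)^q.
\end{equation}
Given $\eps>0$, let $r$ be so small that $|\log Z_q(u(y))-\log Z_q(u(x))|\le\eps$ on $B(x,2r)$. Choose $j$ so that some cube of $\QQ_j$ lies in $E$, and all cubes of $\QQ_j$ meeting $E$ lie in $B(x,2r)$. Iterating \eqref{eq:onestep} inside these cubes gives
\[
  \bigl|\log\Sigma_k-k\log\bigl(M^{-d(q-1)}Z_q(u(x))\bigr)\bigr|\le k\eps+O(1)
\]
as $k\to\infty$. This proves \eqref{eq:tau}. The right-hand side of \eqref{eq:tau} vanishes at $q=1$ and has derivative $d-\Delta(u(x))$ there. The last claim therefore follows from Theorem \ref{thm:KRS}.
\end{proof}

\begin{theorem}\label{thm:main}
For a continuous function $s\colon\R^d\to\R$, the following are equivalent:
\begin{enumerate}
\item $\inf s>d-1$ and $\sup s\le d$.\label{main1}
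\item There is an isotropic doubling measure $\mu$ with $\dimloc(\mu,x)=s(x)$ for $\mu$-almost all $x$.\label{main2}
\item There is a measure $\mu$, doubling on boxes, with $\dimloc(\mu,x)=s(x)$ for $\mu$-almost all $x$.\label{main3}
\end{enumerate}
\end{theorem}

\begin{proof}
Clearly \eqref{main2} implies \eqref{main3}. If \eqref{main3} holds, then $d-1+\eta\le s\le d$ almost everywhere by Proposition \ref{prop:lower}. Since $s$ is continuous and $\mu$ has full support, these bounds hold everywhere, which gives \eqref{main1}.

Assume \eqref{main1}. Choose an integer $K\ge4$ and $0<\theta<1$ so that, with $a=1-3/K$,
\[
  (1-\theta)a>d-\inf s.
\]
For large $M$, let $\Theta=\theta M^a\in(1,M)$. Let $b$ be the least positive integer for which $H=\theta+(1-\theta)m/b$ is at most $\Theta$. As $M\to\infty$, we have $b\to\infty$ and $b/m\to0$. Consequently,
\[
  H/\Theta\to1,\qquad bH/M^d\to1-\theta.
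\]
Let $u^*$ be the weight vector with $b$ entries equal to $H$ and $m-b$ entries equal to $\theta$. The latter entries contribute $O(1/\log M)$ to $\Delta(u^*)$, so $\Delta(u^*)\to(1-\theta)a$. Fix $M$ such that $\Delta(u^*)>d-\inf s$.

For $0\le t\le1$, let $u^t=(1-t)(1,\ldots,1)+tu^*$, which is again a weight vector. The function $t\mapsto\Delta(u^t)$ is strictly convex, and both it and its derivative vanish at $t=0$. Hence it is a homeomorphism of $[0,1]$ onto $[0,\Delta(u^*)]$. There is thus a continuous function $t\colon\R^d\to[0,1]$ with $\Delta(u^{t(x)})=d-s(x)$ for all $x$. Take $u(x)=u^{t(x)}$. Since $\Gamma=M^{1-3/K}$, we may choose the shifts by Theorem \ref{thm:shifts}. Now \eqref{main2} follows from Theorem \ref{thm:spectrum}.
\end{proof}

This settles the question \eqref{eq:question}.

\begin{corollary}\label{cor:answer}
Let $0<t\le d$. All isotropic doubling measures on $\R^d$ are absolutely continuous with respect to $\HH^t$ if and only if $t\le d-1$. If $t>d-1$, one of them is carried by a Borel set of zero $\HH^t$-measure.
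\end{corollary}

\begin{proof}
If $t\le d-1$, use Proposition \ref{prop:lower}. If $t>d-1$, apply Theorem \ref{thm:main} with a constant $s\in(d-1,t)$.
\end{proof}

\subsection{Dependence on the constant}

For $A\ge1$, let $D(A)$ be the infimum of $\dimh(E)$ over all Borel sets $E\subset\R^d$ that have positive measure for some measure satisfying \eqref{eq:iso}.

\begin{theorem}\label{thm:constant}
There are $c,C>0$ depending only on $d$ such that
\begin{align}
  c(A-1)^2&\le d-D(A)\le C(A-1)^2&&\text{for }1\le A\le2,\label{eq:smallA}\\
  cA^{-2}&\le D(A)-(d-1)\le CA^{-c}&&\text{for }A\ge2.\label{eq:largeA}
\end{align}
\end{theorem}

The upper bound in \eqref{eq:largeA} does not follow from Theorem \ref{thm:shifts}. There a segment may lose a fixed proportion of its mass in each of many generations before \eqref{eq:long} becomes effective. In the next lemma we prevent this by pausing the construction after each small weight.

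\begin{lemma}\label{lem:pause}
There is $C=C(d)$ with the following property. For each sufficiently large integer $K$, there is an isotropic doubling measure $\mu$ with constant $K^C$ whose local dimension is almost everywhere equal to a constant not exceeding $d-1+C/K$.
\end{lemma}

\begin{proof}
Let $M=K^4$, $n=K^3$, and
\[
  \Theta=M^{1-4/K},\qquad b=\bigl\lfloor(1-1/M)m/\Theta\bigr\rfloor,\qquad\theta=\frac{m-b\Theta}{m-b}.
\]
For large $K$ we have $m\ge M^2/2$ and $1\le b\le m/2$. Thus $m/M\le m-b\Theta\le3m/M$, which gives $1/M\le\theta\le6/M$ and $\Gamma\le M^2$. Let $u^*$ be the weight vector with $b$ entries equal to $\Theta$ and $m-b$ entries equal to $\theta$.

We choose the weights and shifts one generation at a time. For $Q\in\QQ_k$, put $u(Q)=(1,\ldots,1)$ if $W_i=\theta$ on $Q$ for some $i\ge1$ with $k-n<i\le k$, and put $u(Q)=u^*$ otherwise. Then each factor $\theta$ in the sequence $W_1(x),W_2(x),\ldots$ is followed by $n$ factors equal to one. Hence
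\begin{equation}\label{eq:pause}
  M^{-1-(k-j)/n}\le w_k/w_j\le\Theta^{k-j}\quad\text{for }0\le j\le k.
\end{equation}
To choose the shifts on $\QQ_k$, let $v(x)=w_k(M^{-k}x)$. Suppose that $|x-y|\le\ell\le M^i<M\ell$ with $\ell\ge1$ and $i\ge0$. Using Lemma \ref{lem:basic}\eqref{basic1} in generation $j=\max\{k-i,0\}$ and then \eqref{eq:pause}, we get
\[
  v(x)/v(y)\le M^2\,\Theta^iM^{1+i/n}\le M^3(M^i)^{1-3/K}\le M^4\ell^{1-3/K}.
\]
So \eqref{eq:growth} holds. Define $h_{Q,z}$ as in the proof of Theorem \ref{thm:shifts}, but dividing by $M$ instead of $\Gamma-1$, and choose the shifts by Proposition \ref{prop:segments} with the present $n$. Note that $K,n\le M$.

We now verify the assumption of Lemma \ref{lem:basic}\eqref{basic3}. Let $M^{-j}\le|L|<M^{1-j}$, and write $w^*=\sup_Lw_j$ and $Y_k=(w^*)^{-1}\fint_Lw_k$. By Lemma \ref{lem:basic}\eqref{basic1} and \eqref{eq:pause}, we have $Y_j\le1$ and $Y_k\gtrsim1$ for $j\le k\le j+n$. If $j\le k<j+n$, then the rescaled length $M^k|L|$ is at most $M^n$, and $\sup_Lw_k\le M^{k-j}w^*\le M^k|L|w^*$. Therefore \eqref{eq:short} gives
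\[
  |Y_{k+1}-Y_k|\lesssim Y_k^{1/2}.
\]
It follows that $Y_{k+1}^{1/2}-Y_k^{1/2}\lesssim1$, and summing at most $n$ such terms, that $Y_k\lesssim1$ for $j\le k\le j+n$. For the later generations, \eqref{eq:long} gives
\[
  \sum_{k\ge j+n}\Bigl|\frac{Y_{k+1}}{Y_k}-1\Bigr|\lesssim\sum_{i\ge n}M^{-i/(2K^2)}\lesssim M^{-K/2}.
\]
The left-hand side is thus at most $\frac12$ when $K$ is large, so $\frac12\le Y_k/Y_{j+n}\le2$ for all $k\ge j+n$. Altogether, $1\lesssim Y_k/Y_j\lesssim1$ for all $k\ge j$. By Lemma \ref{lem:basic}\eqref{basic3}, the Moran measure $\mu$ is isotropic doubling with constant $M^{C(d)}=K^{4C(d)}$.

It remains to calculate the dimension. Choose $x$ at random according to the probability measure $\mu|_{Q}$, where $Q\in\QQ_0$. Consider the successive generations $k$ for which $u(Q_k(x))=u^*$. The corresponding values $W_{k+1}(x)$ are independent and identically distributed, since their conditional distribution does not depend on the past or on the shifts. They equal $\Theta$ with probability $p=b\Theta M^{-d}\ge1-C/M$, they equal $\theta$ with probability $p'=(m-b)\theta M^{-d}\le6/M$, and otherwise they equal one. The next such generation comes after $n+1$ steps if the value is $\theta$, and after one step otherwise. As $np'\le6/K$, the strong law of large numbers gives
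\[
  \lim_{k\to\infty}\frac{\log w_k(x)}{k\log M}=\frac{p\log\Theta+p'\log\theta}{(1+np')\log M}\ge1-\frac CK
\]
for $\mu$-almost all $x$. By Lemma \ref{lem:basic}\eqref{basic2}, the local dimension at $x$ is $d$ minus this limit.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:constant}]
The lower bound in \eqref{eq:largeA} is Proposition \ref{prop:lower} with $C_0=2^dA$. For large $A$, the upper bound follows from Lemma \ref{lem:pause} with $K=\lfloor A^{1/C}\rfloor$. For bounded $A$ it is trivial, since $D(A)\le d$.

For the lower bound in \eqref{eq:smallA}, take $M=4$ and $K=6$, and let $C\ge1$ be the constant of Theorem \ref{thm:shifts}. Put $\delta=(\log A)/(3C)<\frac13$, $\theta=1-\delta$, and $\Theta=1+\delta$. Then $\Gamma\le e^{3\delta}\le2=M^{1-3/K}$ and $\Gamma^C\le A$. Give all cubes the same weight vector $u$, half of whose $2^d$ entries equal $\theta$ and half $\Theta$. Theorems \ref{thm:shifts} and \ref{thm:spectrum} yield a measure that satisfies \eqref{eq:iso} and has local dimension $d-\Delta(u)$ almost everywhere. Here
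\[
  \Delta(u)=\frac{(1+\delta)\log(1+\delta)+(1-\delta)\log(1-\delta)}{2^{d+1}\log4}\ge\frac{\delta^2}{2^{d+1}\log4}\ge c(A-1)^2.
\]

For the upper bound in \eqref{eq:smallA}, let $\mu$ satisfy \eqref{eq:iso}, and use the partitions $\QQ_k$ with $M=2$. The boundaries of the cubes are null by Proposition \ref{prop:lower}. The closures of the children of a cube are congruent and share a point. Hence their relative masses $p_i$ satisfy $|2^dp_i-1|\le A-1$, and since $\sum_ip_i=1$,
\[
  \sum_ip_i^2=2^{-d}\Bigl(1+2^{-d}\sum_i(2^dp_i-1)^2\Bigr)\le2^{-t},\qquad t=d-\log_2\bigl(1+(A-1)^2\bigr).
\]
Thus, if $Q\in\QQ_0$, the sum of $\mu(Q')^2$ over the cubes $Q'\in\QQ_k$ in $Q$ is at most $2^{-kt}\mu(Q)^2$. For $t'<t$, Markov's inequality gives
\[
  \mu\bigl(\{x\in Q:\mu(Q_k(x))>2^{-kt'}\}\bigr)\le2^{-k(t-t')}\mu(Q)^2.
\]
By the Borel--Cantelli lemma and the doubling property, $\ldimloc(\mu,x)\ge t$ almost everywhere. Therefore $D(A)\ge t\ge d-(A-1)^2/\log2$.
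\end{proof}

\begin{remark}
We have not determined the correct power of $A$ in \eqref{eq:largeA}. It would also be interesting to know which functions of $q$ are local $L^q$-spectra of isotropic doubling measures. Theorems \ref{thm:shifts} and \ref{thm:spectrum} provide many examples, but they do not give a characterisation.
\end{remark}

\end{document}
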